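\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Exponential stability and the inducibility of subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pippenger and Golumbic determined the inducibility of cycles up to a constant factor in 1975.
We do the same for all subdivisions of any fixed connected graph.
The proof rests on a stability theorem with optimal error terms: for every $t\ge 1$,
an $n$-vertex graph with $e^{-t}n^k/k^k$ induced cycles of length $k$
differs from a blow-up of a path in $O(tn/k)$ vertices and $O(tn^2/k^2)$ pairs.
\end{abstract}

\section{Introduction}

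The problem of maximizing the number of induced copies of a graph was posed by Pippenger and Golumbic~\cite{PG}.
The \emph{inducibility} $\ind(H)$ of a $k$-vertex graph $H$ is the limit, as $n$ tends to infinity,
of the maximum number of induced copies of $H$ in an $n$-vertex graph divided by $\binom nk$.
A \emph{blow-up} of a graph $F$ is obtained by replacing the vertices of $F$ with non-empty parts,
each inducing an arbitrary graph. Two parts are joined completely if the corresponding vertices are adjacent, and not at all otherwise.
Iterated blow-ups of $H$ give $\ind(H)\ge k!/(k^k-k)$, and cycles are expected to attain this bound.

\begin{conj}[Pippenger and Golumbic~\cite{PG}]
\label{conj}
For every $k\ge 5$, it holds that $\ind(C_k)=k!/(k^k-k)$.
\end{conj}

Pippenger and Golumbic proved the conjecture up to a factor of $2e+o(1)$.
This factor was lowered by Hefetz and Tyomkyn~\cite{HT}, and then to $2$ by Kr\'al', Norin and Volec~\cite{KNV}.
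Flag algebras settled the case $k=5$~\cite{BHLP} and, in work of Brandt, Lidick\'y and Pfender, the case $k=6$ (see~\cite{BGL}).
Two recent preprints~\cite{LC,LPC} prove the conjecture for all sufficiently large $k$, and \cite{LPC} also shows that
the inducibility of a long $k$-vertex path is $k!/((k+1)^{k-1}-1)$, which is of order $k\cdot k!/k^k$.
Other general results concern dense graphs, such as random graphs~\cite{FHL,Yus}, Paley graphs~\cite{KW} and large balanced blow-ups~\cite{HHN}.

We study the class of graphs in which cycles and paths are the two simplest members. Let
\[s(H)=\sum_{v\in V(H)}|\deg(v)-2|.\]
This quantity is $0$ for cycles, $2$ for paths, and it does not change when an edge is subdivided.
If $H$ is connected and $s(H)$ is bounded, then counting copies vertex by vertex determines $\ind(H)$ up to a factor of order $k$.
We decide for every such $H$ whether this factor is really present.
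Set $a(H)=k$ if $H$ is not a cycle but is a blow-up of a cycle or of a path with at least two vertices, and set $a(H)=1$ otherwise.

\begin{thm}
\label{t:ind}
For every $s$, there exists $K$ such that every connected $k$-vertex graph $H$ with $s(H)\le s$ satisfies
\[\frac{a(H)}{K}\cdot\frac{k!}{k^k}\;\le\;\ind(H)\;\le\;K\,a(H)\cdot\frac{k!}{k^k}.\]
\end{thm}

For example, if $F$ is a fixed connected graph that is not a path, then all graphs obtained by subdividing each edge of $F$ at least twice
have inducibility $\Theta(k!/k^k)$.
The constant cannot be replaced with $1+o(1)$, even for such graphs.
Indeed, let $H$ be the subdivided claw with legs of lengths $m-1$, $m$ and $m$.
Blow up the subdivided claw with three legs of length $m$, using parts of size $2n/(3k)$ for the leaves and $n/k$ for the other vertices.
The resulting graph has at least $\frac43 n^k/k^k$ induced copies of $H$.

We derive Theorem~\ref{t:ind} from a structural result, which says that the number of copies of $H$
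decays exponentially in the distance of the host graph from a balanced blow-up of a path.
Given an $n$-vertex graph $G$ and an integer $k$, assign weight $k/n$ to each vertex and weight $k^2/n^2$ to each pair of vertices,
and write $\|U\|$ for the weight of a set $U$.
A \emph{layout} is a partition of $V(G)$ into possibly empty sets $V_0,V_1,\ldots,V_k$ such that $\|V_i\|\le 2$ for $i\ge 1$.
A pair $xy$ with $x\in V_i$, $y\in V_j$ and $1\le i<j$ is \emph{wrong} if it is a non-edge and $j=i+1$, or if it is an edge and $j>i+1$.
We define $\tau_k(G)$ to be the minimum of
\[\|V_0\|+\sum_{i=1}^k\bigl(\|V_i\|-1\bigr)^2+\|\text{wrong pairs}\|\]
over all layouts. It always holds that $\tau_k(G)\le 2k$, and a balanced blow-up of $C_k$ has $\tau_k(G)\le 1$.

\begin{thm}
\label{t:stab}
There exists $c>0$ and, for every $s$, there exists $K$ with the following property.
If $H$ is a connected $k$-vertex graph with $s(H)\le s$, then every $n$-vertex graph $G$ has at most
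\[K\,a(H)\,e^{-c\,\tau_k(G)}\,\frac{n^k}{k^k}\]
induced copies of $H$.
\end{thm}

No relation between $n$ and $k$ is assumed.
In particular, a graph with $e^{-t}n^k/k^k$ induced cycles of length $k$, where $t\ge 1$, has $\tau_k(G)=O(t)$.
This is best possible: for $t\le k/2$, a balanced blow-up of $C_k$ together with $tn/k$ isolated vertices
has at least $e^{-2t}n^k/k^k$ induced copies of $C_k$, and $\tau_k(G)\ge t/4$.

The exact results of~\cite{LC,LPC}, which we do not use, concern hosts with the largest number of induced cycles or paths.
To the best of our knowledge, Theorem~\ref{t:ind} and stability throughout the exponential range are new.
Our constants are far from optimal, and we do not settle the remaining cases of Conjecture~\ref{conj}.

\section{Counting rooted copies}
\label{s:root}

We expose a copy of $H$ one vertex at a time, so that the sets of candidates in different steps are disjoint.
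This idea is due to Pippenger and Golumbic~\cite{PG}, and it also underlies~\cite{HT,KNV}.
We phrase it in terms of entropy in order to keep track of everything that is lost.

Fix a connected $k$-vertex graph $H$ with $s(H)\le s$ and a graph $G$ with $n\ge k$ vertices.
Let $\theta=k/n$, and write $\int_U f$ for $\theta\sum_{x\in U}f(x)$.
An \emph{embedding} is an isomorphism from $H$ to an induced subgraph of $G$.
Let $R$ be a set of one or two vertices of $H$, and let $\cF$ be a non-empty family of embeddings that agree on $R$.

Order the vertices of $H$ as $v_1,\ldots,v_k$ by a depth-first search from a vertex of $R$.
Let $J$ be the set of indices $j\ge 2$ such that $v_j\notin R$ and $v_{j-1}$ is the only neighbor of $v_j$ that precedes it,
and let $b=k-|J|$.
At most $|E(H)|-k+1\le s/2+1$ vertices have two or more preceding neighbors, and the search tree has at most $s+2$ leaves.
Hence, $1\le b\le 2s+5$.

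Let $X_j$ be the image of $v_j$ under a uniformly random member of $\cF$. We define the following random objects:
\begin{itemize}
\item $L_j$, for $j=1,\ldots,k+1$, is the set of vertices adjacent to none of $X_1,\ldots,X_{j-1}$,
\item $O_j$, for $j=2,\ldots,k+1$, is the set $L_{j-1}\setminus L_j$, and $n_j=\|O_j\|$,
\item $Z$ is the set of vertices that belong to no set $O_j$ with $j\in J$, and
\item $p_j(x)$ is the probability that $X_j=x$ conditioned on $X_1,\ldots,X_{j-1}$.
\end{itemize}
The sets $O_2,\ldots,O_{k+1},L_{k+1}$ partition $V(G)$.
If $j\ge 2$ and $v_i$ is the first neighbor of $v_j$, then $X_j\in O_{i+1}$. In particular, $X_j\in O_j$ for $j\in J$.
For $j\in J$, let
\[D_j=\sum_{x\in O_j}\left(p_j(x)\log\frac{p_j(x)}{\theta}-p_j(x)+\theta\right),\]
and define the \emph{loss} as
\[\Lambda=b+\E\|Z\|+\sum_{j\in J}\E D_j.\]
The standard inequality $p\log(p/\theta)-p+\theta\ge(\sqrt p-\sqrt\theta)^2$ gives
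\begin{equation}
D_j\ge\sum_{x\in O_j}\left(\sqrt{p_j(x)}-\sqrt\theta\right)^2.
\label{e:hel}
\end{equation}
By the triangle inequality, every set $U\subseteq O_j$ that contains the support of $p_j$ satisfies
\begin{equation}
D_j\ge\left(1-\sqrt{\|U\|}\right)^2\ge\frac12-\|U\|.
\label{e:supp}
\end{equation}

The next lemma, which is proven in Section~\ref{s:key}, is the core of the paper.

\begin{lem}
\label{l:key}
There is an absolute constant $C$ such that $\tau_k(G)\le C\Lambda$.
\end{lem}

Assuming it, we obtain the following bound.

\begin{lem}
\label{l:root}
There are an absolute constant $c>0$ and a constant $K$ depending only on $s$ such that
\[|\cF|\le K e^{-c\,\tau_k(G)}(n/k)^{k-|R|}.\]
Suppose in addition that $Q$ is a set of $\ell$ vertices of $H$ and that each member of $\cF$ maps $Q$
into one of the parts $V_1,\ldots,V_k$ of a fixed layout. Then the bound can be multiplied by $e^{-c\ell}$.
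\end{lem}

\begin{proof}
We write $\log|\cF|$ as the sum of the entropies of the vertices $X_j$ conditioned on their predecessors.
The vertices of $R$ contribute nothing.
An index $j\in J$ contributes $\log(n/k)+\E(n_j-1-D_j)$.
Since $\sum_{j\in J}n_j=k-\|Z\|$, these indices together contribute $|J|\log(n/k)+2b-\Lambda$.

Any other vertex $X_j$ lies in a set $O_i$ with $i\le j$, where $i$ depends only on $j$, so it contributes at most $\log(n/k)+\log\E n_i$.
We have $n_i\le 2+2D_i$ by \eqref{e:supp} if $i\in J$, and $n_i\le\|Z\|$ otherwise. Thus $\E n_i\le 4\Lambda$, and
\[
\log|\cF|\le(k-|R|)\log\frac nk+2b-\Lambda+b\log(4\Lambda)\le(k-|R|)\log\frac nk-\frac\Lambda2+O_s(1).
\]
The first claim now follows from Lemma~\ref{l:key}.

For the second claim, observe that the part $V_i$ containing the image of $Q$ is known once the first vertex of $Q$ is exposed.
So there are at least $\ell-1-b$ indices $j\in J$ for which \eqref{e:supp} applies with $U=O_j\cap V_i$.
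These sets are disjoint and $\|V_i\|\le 2$, which yields $\Lambda\ge\ell/2-2$.
Together with Lemma~\ref{l:key}, this gives $\Lambda/2\ge\tau_k(G)/(4C)+\ell/8-1/2$.
\end{proof}

\section{Proof of Lemma~\ref{l:key}}
\label{s:key}

We show that the sets $O_j$ form a layout of small cost after a few vertices are removed. The idea is the following.
Suppose that a vertex $z$ has a neighbor $y\in O_j$ but is not adjacent to $X_j$.
Almost every vertex is eventually adjacent to some $X_i$, so $z$ needs later candidates of weight about $1$ among its neighbors.
It needs further neighbors of weight about $1$ for the path to continue from $z$.
Had the path passed through $y$ and $z$, there would have been too many candidates for its next vertex, unless $y$ and $z$ lie in many triangles.
Most of the work goes into excluding this last possibility.

Set $\delta=1/20$ and $\eta=10^{-5}$.
A non-negative random quantity is \emph{negligible} if its expectation is $O(\Lambda)$. All implicit constants in this section are absolute.

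Suppose that $f_j:O_j\to[0,5]$, $j\in J$, are functions such that $f_j$ is determined by $X_1,\ldots,X_{j-1}$.
We call
\[A(f)=\E\sum_{j\in J}f_j(X_j)\qquad\text{and}\qquad I(f)=\E\sum_{j\in J}\int_{O_j}f_j\]
their \emph{actual} and \emph{ideal} sums.
By \eqref{e:hel} and Minkowski's inequality, $|\sqrt{A(f)}-\sqrt{I(f)}|\le\sqrt{5\Lambda}$. Hence,
\begin{equation}
A(f)\le(1+\eta)I(f)+O(\Lambda)\qquad\text{and}\qquad I(f)\le(1+\eta)A(f)+O(\Lambda).
\label{e:tr}
\end{equation}
Whenever we define $f_j$ only on a part of $O_j$, it is zero elsewhere.

\paragraph{The layout.}
An index $j\in\{2,\ldots,k+1\}$ is \emph{balanced} if $j\in J$ and $|n_j-1|\le\eta$.
By \eqref{e:supp}, an unbalanced index $j\in J$ has $1+n_j=O(D_j)$. Therefore,
\begin{equation}
\|L_{k+1}\|+\sum_{j\text{ unbalanced}}(1+n_j)\quad\text{is negligible.}
\label{e:unb}
\end{equation}

Let $F_j(y)=N(y)\cap L_j$, and note that $F_j(X_j)=O_{j+1}$.
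If $j$ is balanced and $j+1\in J$, let $V_j$ be the set of $y\in O_j$ with $\bigl|\|F_j(y)\|-1\bigr|\le\eta$. For all other $j\ge1$, let $V_j$ be empty.
The remaining vertices form $V_0$.
The set $V_j$ is determined by $X_1,\ldots,X_{j-1}$, and $X_j\in V_j$ if and only if both $j$ and $j+1$ are balanced.
Applying \eqref{e:tr} and \eqref{e:unb} to the indicator functions of the sets $O_j\setminus V_j$, we see that $\|V_0\|$ is negligible.
If $j$ is balanced, then $(\|V_j\|-1)^2=O(D_j+\|O_j\cap V_0\|)$, so the sum $\sum_{j=1}^k(\|V_j\|-1)^2$ is negligible as well.
It remains to show that the weight of the wrong pairs is negligible, since some outcome then gives a layout of cost $O(\Lambda)$.

\paragraph{Links.}
A \emph{link} is a triple $(j,y,z)$ with $y\in V_j$ and $z\in F_j(y)$, and it has weight $\theta^2$.
A link is \emph{regular} if
\[\bigl|\|F_j(z)\setminus N(y)\|-1\bigr|\le\eta,\]
and it is \emph{late} if it is regular and $z\notin O_{j+1}$.

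The weight of the irregular links is negligible.
Indeed, for $y\in V_j$, let $f_j(y)$ be the weight of the vertices $z$ such that $(j,y,z)$ is an irregular link.
If $y=X_j$, then $F_j(z)\setminus N(y)=F_{j+1}(z)$, so each such $z$ lies in $O_{j+1}\cap V_0$.
Hence $A(f)\le\E\|V_0\|$, and \eqref{e:tr} applies.

We next note that every vertex $z$ satisfies
\begin{equation}
\sum_j\|\{y:(j,y,z)\text{ is a regular link}\}\|\le 4.
\label{e:four}
\end{equation}
To see this, take a regular link $(j,y,z)$ with the smallest $j$. This index contributes at most $1+\eta$.
All vertices counted for larger indices lie in $F_j(z)$, and $\|F_j(z)\|\le 1+\eta+\|F_j(y)\|\le 2+2\eta$.

We now reduce the lemma to the following statement:
\begin{equation}
\text{the weight of the late links is negligible.}
\label{e:late}
\end{equation}
Consider the wrong pairs $yz$ with $y\in V_j$ and $z$ in a later part.
Their weight is at most $3$ for each $j$, so we can ignore the indices with $X_j\notin V_j$ by \eqref{e:unb}.
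If $X_j\in V_j$, then $z$ lies in the symmetric difference of $F_j(y)$ and $F_j(X_j)$.
So it is enough to bound the actual sums of the functions
\[f_j(x)=\int_{y\in V_j}\|F_j(y)\setminus F_j(x)\|\quad\text{and}\quad f'_j(x)=\int_{y\in V_j}\|F_j(x)\setminus F_j(y)\|,\quad x\in V_j.\]
The sum $A(f)$ is at most the expected weight of the late and irregular links, and $I(f')=I(f)$.
Thus \eqref{e:late} and \eqref{e:tr} give $A(f)+A(f')=O(\Lambda)$.

\paragraph{Late links and triangles.}
Let $T(z)$ be the index $i$ with $z\in O_i$. If $z\in L_{k+1}$, we set $T(z)=k+2$, and we let $O_{k+2}$ be empty.
A late link $(j,y,z)$ has $T(z)\ge j+2$, and we associate with it the quantities
\[\alpha=\|F_j(y)\setminus N(z)\|,\qquad\beta=\|N(z)\cap O_{T(z)}\|,\qquad h=\sum_{i=j+1}^{T(z)-1}\|N(z)\cap O_i\|.\]
Let $\cT$ be a random set of late links such that the membership of $(j,y,z)$ in $\cT$ is determined by $X_1,\ldots,X_j$,
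and let $W$ be its expected weight. We claim that
\begin{equation}
\E\int_{\cT}(\alpha+\beta)\le 4\eta W+O(\Lambda),
\label{e:tri}
\end{equation}
where the integral is the weighted sum over the links in $\cT$.

Regularity gives $h+\beta\le\|F_j(z)\|\le 2+2\eta-\alpha$.
If $z\notin V_0$, then $F_j(z)$ also contains the set $F_{T(z)}(z)$. This set has weight at least $1-\eta$ and is not counted in $h$ or $\beta$,
so $h+\alpha+\beta\le 1+3\eta$.
The late links with $z\in V_0$ have negligible weight by \eqref{e:four}. Hence,
\begin{equation}
\E\int_{\cT}(h+\alpha+\beta)\le(1+3\eta)W+O(\Lambda).
\label{e:up}
\end{equation}

Let $w_i(z)=\sum_{j<i}\|\{y:(j,y,z)\in\cT\}\|$, and let $f_i(x)=\int_{F_i(x)}w_i$ for $x\in V_i$.
We have $f_i\le 5$ by \eqref{e:four}.
Since $z\in L_i$ exactly when $i<T(z)$, it holds that $I(f)\le\E\int_{\cT}h$.
On the other hand, a link $(j,y,z)\in\cT$ is counted in $f_i(X_i)$ for $i=T(z)-1$, unless $z\in L_{k+1}$ or one of the indices $T(z)-1$ and $T(z)$ is unbalanced.
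So $A(f)\ge W-O(\Lambda)$ by \eqref{e:unb} and \eqref{e:four}.
It follows from \eqref{e:tr} that $\E\int_{\cT}h\ge(1-\eta)W-O(\Lambda)$, and subtracting this from \eqref{e:up} gives \eqref{e:tri}.

For $y\in V_j$, let $Y_j(y)$ be the set of vertices $z$ such that $(j,y,z)$ is late.
We prove \eqref{e:late} separately for the links with $\|Y_j(y)\|\ge\delta$ and for those with $\|Y_j(y)\|<\delta$.

\paragraph{Large sets $Y_j(y)$.}
Let $\cT_1$ consist of the late links with $\|Y_j(y)\|\ge\delta$, and let $W_1$ be its expected weight.
Consider $j$ and $y$ such that the set $Y=Y_j(y)$ has weight $u\ge\delta$.
Let $e_j(y)$ be the weight of the ordered pairs $(z,z')\in Y^2$ such that $z$ and $z'$ are non-adjacent or $T(z)=T(z')$.
Let $P$ be the expectation of $\sum_j\int_y e_j(y)$, taken over all such $j$ and $y$.
The non-adjacent pairs are counted by $\alpha$, and the adjacent pairs with $T(z)=T(z')\le k+1$ are counted by $\beta$.
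The pairs with $z\in L_{k+1}$ make a negligible contribution by \eqref{e:four}. So \eqref{e:tri} yields
\begin{equation}
P\le 4\eta W_1+O(\Lambda).
\label{e:P}
\end{equation}

For $x\in Y$, let $g(x)$ be the weight of the neighbors $z\in Y$ of $x$ with $T(z)>T(x)$.
Then $\int_Y g=(u^2-e_j(y))/2$. Using $g^2\ge ug/2-u^2/16$ and $\delta\le u\le 2$, we get
\begin{equation}
\int_Y g^2\ge\frac{3u^3}{16}-\frac{u\,e_j(y)}4\ge\frac{3\delta^2u}{16}-\frac{e_j(y)}2.
\label{e:g}
\end{equation}
For $x\in O_i$, define
\[f_i(x)=\sum_{j<i}\;\int_{y:\,(j,y,x)\in\cT_1}\|Y_j(y)\cap F_i(x)\|^2.\]
Again, $f_i\le 5$ by \eqref{e:four}.
The integrand is $g(x)^2$ for the set $Y_j(y)$. The vertices $x\in Z$ make a negligible contribution to the left side of \eqref{e:g} summed over $j$ and $y$, so
\[I(f)\ge\frac{3\delta^2}{16}W_1-\frac P2-O(\Lambda).\]
Since $F_i(X_i)=O_{i+1}$ and $\sum_i\|Y_j(y)\cap O_{i+1}\|^2\le e_j(y)$, we also have $A(f)\le P$.
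By \eqref{e:tr} and \eqref{e:P},
\[\frac{3\delta^2}{16}W_1\le\frac52P+O(\Lambda)\le 10\eta W_1+O(\Lambda).\]
As $10\eta<3\delta^2/16$, we conclude that $W_1=O(\Lambda)$.

\paragraph{Small sets $Y_j(y)$.}
We start with a consequence of the previous case.
A \emph{fork} is a quadruple $(j,y,z,x)$, of weight $\theta^3$, such that $y\in V_j$, both $z$ and $x$ lie in $F_j(y)$, and
\[\|F_j(z)\setminus(N(y)\cup N(x))\|\ge 1/2.\]
We claim that the weight of all forks is negligible.
By \eqref{e:tr}, it is enough to consider $y=X_j$, that is, to bound the weight of the pairs $z,x\in O_i$ such that $i=j+1$ is balanced and $\|F_i(z)\setminus N(x)\|\ge1/2$.
By \eqref{e:tr} again, it is enough to consider $x=X_i$, that is, to bound the weight of the vertices $z\in O_i$ with $\|F_i(z)\setminus O_{i+1}\|\ge 1/2$.
For each such $z$, either $z\in V_0$, or $\|Y_i(z)\|\ge 1/4$, or the vertices $z'$ for which $(i,z,z')$ is an irregular link have weight at least $1/4$.
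The vertices of each of the three kinds have negligible weight, which proves the claim.

Let $\cT_2$ consist of the late links $(j,y,z)$ such that $\|Y_j(y)\|<\delta$, $X_j\in V_j$, and
the vertices $z'$ for which $(j,y,z')$ is an irregular link have weight less than $\delta$.
Let $W_2$ be its expected weight.
The late links outside $\cT_1\cup\cT_2$ have negligible weight, by \eqref{e:unb} and the bound on irregular links.
Every link in $\cT_2$ has $\|F_j(y)\setminus O_{j+1}\|\le2\delta$ and $n_{j+1}\le 1+\eta$, and so
\begin{equation}
\|O_{j+1}\setminus F_j(y)\|\le 2\delta+2\eta\le 3\delta.
\label{e:close}
\end{equation}

For $x\in O_{j+1}$, let $f_{j+1}(x)$ be the weight of the links $(j,y,z)\in\cT_2$ such that
$x\notin F_j(y)\cap N(z)$ or $(j,y,z,x)$ is a fork.
Then $f_{j+1}\le 1$, and \eqref{e:close} and the claim give
\[I(f)\le 3\delta W_2+\E\int_{\cT_2}\alpha+O(\Lambda).\]

Every link $(j,y,z)\in\cT_2$ with $\beta<1/4$ is counted in $f_{j+1}(X_{j+1})$.
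Indeed, suppose that $x=X_{j+1}$ lies in $F_j(y)\cap N(z)$.
Then $T(z)=j+2$ and $\beta=\|N(z)\cap N(x)\cap L_{j+1}\|$.
Since $L_j=O_{j+1}\cup L_{j+1}$, we obtain from \eqref{e:close} that
\[\|F_j(z)\setminus(N(y)\cup N(x))\|\ge 1-\eta-\beta-3\delta\ge 1/2,\]
so $(j,y,z,x)$ is a fork. It now follows from \eqref{e:tr} and \eqref{e:tri} that
\[W_2\le A(f)+4\,\E\int_{\cT_2}\beta\le 6\delta W_2+4\,\E\int_{\cT_2}(\alpha+\beta)+O(\Lambda)\le(6\delta+16\eta)W_2+O(\Lambda).\]
Hence $W_2=O(\Lambda)$. This establishes \eqref{e:late} and completes the proof of Lemma~\ref{l:key}.

\section{Proofs of Theorems~\ref{t:ind} and~\ref{t:stab}}

Fix $s$, a connected $k$-vertex graph $H$ with $s(H)\le s$, and an $n$-vertex graph $G$. Write $\tau=\tau_k(G)$.
All implicit constants in this section depend only on $s$.
Both theorems are trivial for bounded $k$, so we assume that $k$ is large in terms of $s$.
The maximum degree of $H$ is at most $\Delta=s+2$.
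Consequently, if $H$ is a blow-up of a graph with at least two vertices, then each part has at most $\Delta$ vertices.

We begin with Theorem~\ref{t:stab}.
Applying Lemma~\ref{l:root} to each of the $n$ possible images of one vertex of $H$, we find that the number of embeddings is
\[O\bigl(k\,e^{-c\tau}(n/k)^k\bigr).\]
This proves the theorem when $a(H)=k$. It also proves it when $H$ is a cycle, since each copy then has $2k$ embeddings.
So we can assume that $H$ is a blow-up neither of a cycle nor of a path with at least two vertices.

We first find a small subgraph that witnesses this.
Let $H'$ be a smallest graph with at least two vertices such that $H$ is a blow-up of $H'$.
We view $H'$ as a connected induced subgraph of $H$. It has more than $\Delta$ vertices, and it has a vertex $v$ of degree at least three.
Let $Q$ be the set of vertices at distance at most $\Delta+3$ from $v$ in $H'$, and let $q=|Q|$, so that $\Delta<q=O(1)$.

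Suppose that $Q$ induces a blow-up of a path with at least two vertices.
Since $v$ has three neighbors, the part containing $v$ or a part next to it has at least two vertices. Call this part $U$.
The vertices of $U$ are at distance at most two from $v$, so all their neighbors in $H'$ lie in $Q$.
Thus they have the same neighbors in $H'$ outside $U$, and contracting $U$ contradicts the choice of $H'$.
Hence, $Q$ does not induce such a blow-up.

Choose sets $Q=Q_q\subset Q_{q+1}\subset\cdots\subset Q_k=V(H)$ such that $Q_\ell$ has $\ell$ vertices and induces a connected graph.
Fix a layout of cost $\tau$, and call the vertices of $V_0$ and the wrong pairs \emph{defects}.
There are at most $\tau n/k$ defects of the first kind and at most $\tau n^2/k^2$ of the second.
If the image of $Q$ contains no defect, then it lies in a single part, because otherwise $Q$ would induce a blow-up of a path with at least two vertices.
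So every embedding is of one of the following three types.
\begin{itemize}
\item The image of $Q$ contains a defect.
We choose the defect and the one or two vertices of $Q$ mapped to it, and apply Lemma~\ref{l:root} with $R$ being the set of these vertices.
This gives $O(\tau e^{-c\tau}(n/k)^k)$ embeddings.
\item For some $\ell$ with $q\le\ell<k$, the image of $Q_\ell$ lies in one of the parts $V_1,\ldots,V_k$, but the image of $Q_{\ell+1}$ does not.
As $\ell>\Delta$, the vertex $w\in Q_{\ell+1}\setminus Q_\ell$ has a neighbor $w'$ and a non-neighbor $w''$ in $Q_\ell$, which we fix in advance.
One of $w$, $ww'$ and $ww''$ is mapped to a defect.
The second part of Lemma~\ref{l:root} gives $O(\tau e^{-c\tau-c\ell}(n/k)^k)$ embeddings for each $\ell$.
\item The whole image of $H$ lies in one of the parts $V_1,\ldots,V_k$.
We choose the image of one vertex, and the second part of Lemma~\ref{l:root} gives $O(k\,e^{-c\tau-ck}(n/k)^k)$ embeddings.
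\end{itemize}
The total is $O((1+\tau)e^{-c\tau}(n/k)^k)$. This proves Theorem~\ref{t:stab} with the constant $c/2$.

We now turn to Theorem~\ref{t:ind}.
The upper bound follows from Theorem~\ref{t:stab}, and the lower bound for $a(H)=1$ is given by a balanced blow-up of $H$.
Suppose that $a(H)=k$, so that $H$ is a blow-up of a path or a cycle with $m\ge k/\Delta$ vertices.
Every part with at least two vertices is next to a part whose vertices have degree at least three. So there are only $O(1)$ such parts.

Let $m'=m$ in the case of a cycle and $m'=m+1$ in the case of a path.
Let $G$ be a balanced $n$-vertex blow-up of $C_{m'}$ in which each part induces a uniformly random graph.
Each of the $m'$ rotations of the cycle gives $\Omega((n/m')^k)$ embeddings of $H$ in expectation, provided that $n$ is large.
Since $k/\Delta\le m'\le k+1$, the expected number of embeddings is $\Omega(k(n/k)^k)$.
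Finally, $H$ is connected and is not a cycle, so an automorphism of $H$ is determined by its action on the vertices of degree other than two and on their neighbors.
Hence $H$ has $O(1)$ automorphisms, and $\ind(H)=\Omega(k\cdot k!/k^k)$.
This completes the proof of Theorem~\ref{t:ind}.

\begin{thebibliography}{99}

\bibitem{BHLP} J.~Balogh, P.~Hu, B.~Lidick\'y and F.~Pfender,
Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle,
European J. Combin. 52 (2016), 47--58.

\bibitem{BGL} L.~Bodn\'ar, J.~Gao, J.~Le\'on, X.~Liu, O.~Pikhurko and S.~Sun,
The inducibility of 6-vertex graphs, arXiv:2606.00290.

\bibitem{FHL} J.~Fox, H.~Huang and C.~Lee,
A solution to the inducibility problem for almost all graphs, manuscript.

\bibitem{HHN} H.~Hatami, J.~Hirst and S.~Norine,
The inducibility of blow-up graphs, J. Combin. Theory Ser. B 109 (2014), 196--212.

\bibitem{HT} D.~Hefetz and M.~Tyomkyn,
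On the inducibility of cycles, J. Combin. Theory Ser. B 133 (2018), 243--258.

\bibitem{KW} A.~Kiem and F.~Wei,
Explicit fractalizers: prime-order Paley graphs and other Cayley graphs, arXiv:2609.33526.

\bibitem{KNV} D.~Kr\'al', S.~Norin and J.~Volec,
A bound on the inducibility of cycles, J. Combin. Theory Ser. A 161 (2019), 359--363.

\bibitem{PG} N.~Pippenger and M.~C.~Golumbic,
The inducibility of graphs, J. Combin. Theory Ser. B 19 (1975), 189--203.

\bibitem{Yus} R.~Yuster,
On the exact maximum induced density of almost all graphs and their inducibility,
J. Combin. Theory Ser. B 136 (2019), 81--109.

\bibitem{LC} The inducibility of long cycles, preprint, arXiv:2612.32993.

\bibitem{LPC} The inducibility of long paths and cycles, preprint, arXiv:2612.35147.

\end{thebibliography}

\end{document}
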